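# Gaussian volume growth from the weak Bochner inequality, without self-improvement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Picerni recently proved that the volume growth assumption in the Eulerian definition of $\mathsf{RCD}(K,\infty)$ spaces is redundant. His proof passes through quasi-regularity of the Cheeger energy, a measure-valued $\Gamma_2$, and the self-improved $L^1$ gradient estimate. We prove the same theorem, with the same constants, using none of these. We apply the weak Bochner inequality twice: first to the heat flow, and then to its logarithm.

## 1. Introduction

Let $(X,\mathsf d)$ be a complete separable metric space and let $\mathfrak m$ be a Radon measure on $X$ with full support. Every point has a neighbourhood of finite measure, but large balls may a priori have infinite measure. We write $V=W^{1,2}(X)$, $\Gamma(v,w)=\nabla v\cdot\nabla w$ and $\Gamma(v)=|Dv|^2$. The Laplacian is $\Delta$ and the heat flow is $h_t$. Integrals with no measure indicated are over $X$ with respect to $\mathfrak m$.

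Throughout we assume the following, for some $K\in\mathbb R$.

* **(IH)** $V$ is a Hilbert space.
* **(SL)** Every $w\in V$ with $|Dw|\le L$ a.e. has an $L$-Lipschitz representative.
* **(BE)** If $v,\varphi\in D(\Delta)$, $\Delta v\in V$, $\varphi\ge0$ and $\varphi,\Delta\varphi\in L^\infty$, then
$$
\int\Big(\tfrac12\Gamma(v)\Delta\varphi-\varphi\,\Gamma(v,\Delta v)\Big)\ \ge\ K\int\varphi\,\Gamma(v).
$$

The Eulerian definition of an $\mathsf{RCD}(K,\infty)$ space [1, 11] requires in addition a bound $\mathfrak m(B_r(x_0))\le Ce^{cr^2}$. Put $I_K(t)=\int_0^te^{2Ks}\,ds$.

**Theorem.** *Let $f\in L^1(\mathfrak m)$ be nonzero with $0\le f\le\frac12$, and let $t>0$. Then $h_tf$ has a continuous representative, which is positive everywhere. For all $x_0\in X$ and $r>0$,*
$$
\mathfrak m(B_r(x_0))\le\frac{\|f\|_{L^1}}{(h_tf(x_0))^2}\exp\Big(\frac{r^2}{2I_K(t)}\Big).\tag{1}
$$
*In particular, $\mathfrak m$ is finite on bounded sets and $(X,\mathsf d,\mathfrak m)$ is an $\mathsf{RCD}(K,\infty)$ space.*

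The choice $f=\frac12(1-\mathsf d(\cdot,x_0)/r_0)^+$, where $\mathfrak m(\overline B_{r_0}(x_0))<\infty$, gives exactly Picerni's theorem [11, Theorem 1.4].

### Previous work

Sturm [13, Theorem 4.24] derived Gaussian volume growth from the optimal transport condition $\mathsf{CD}(K,\infty)$. Ambrosio, Gigli and Savaré [1] passed from the Eulerian conditions to the transport condition, but they assume the growth bound.

To my knowledge, the only previous proof under the hypotheses above is Picerni's. Following Bakry and Savaré [12], it establishes in turn:

1. that test functions form an algebra and satisfy $\Gamma(v)\in V$ [11, §2.3];
2. quasi-regularity of the Cheeger energy, by capacity estimates [11, §§3, 4.1];
3. a representation of $\Gamma_2-K\Gamma$ by measures [11, §4.3];
4. a Hessian bound, an improved Bochner inequality, and the estimate $|Dh_tf|\le e^{-Kt}h_t|Df|$ [11, §4.4];
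5. a reverse logarithmic Sobolev inequality, and from it a Harnack inequality and (1) [11, §§4.5–4.6].

The $L^1$ estimate in step 4 is described there as essential to the argument.

### What is new

The contribution of this note is a proof in which **steps 1–4 are absent**. We obtain the reverse logarithmic Sobolev inequality directly from (BE), without conservation of mass. The only results quoted are the first-order calculus rules and the basic properties of a sub-Markovian semigroup. None of them involves curvature.

For smooth diffusions, applying Bochner's inequality to $v=\log h_sf$ is classical; see Hamilton [8], Bakry–Ledoux [4] and the book [3]. Hamilton's estimate is also known on proper spaces that are already assumed to be $\mathsf{RCD}$, by Jiang–Zhang [9]; see also [7, §4.2].

In our setting the obstacle is that (BE) requires $\Delta v\in V$. For a logarithm of the heat flow this amounts to the second-order information $\Gamma(v)\in V$. We arrange the computation so that no gradient of $\Gamma(v)$ ever appears: after one integration by parts, the nonlinear term cancels. The computation uses the density and potential of an entropic interpolation, as in Léonard [10].

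The short final passage to (1), in Section 4, follows Picerni and is given in full.

## 2. Standard calculus

This section uses only (IH).

**First-order rules.** The following facts hold for arbitrary Radon measures [6, Chapter 2 and §4.3].

* The map $\Gamma:V\times V\to L^1$ is symmetric and bilinear, and $\Gamma(v,w)^2\le\Gamma(v)\Gamma(w)$.
* If $v,w\in V$ and $\eta$ is Lipschitz with $\eta(0)=0$, then $\eta(v)\in V$ and $\Gamma(\eta(v),w)=\eta'(v)\Gamma(v,w)$.
* The Banach space $V_\infty=V\cap L^\infty$ is an algebra, on which $\Gamma$ obeys the Leibniz rule.

If $v,w\in V_\infty$ and $\eta$ is smooth, then $\eta(v)w\in V_\infty$ and the usual rules apply even when $\eta(0)\ne0$: write $\eta=\eta(0)+(\eta-\eta(0))$. Smooth functions on a compact interval are tacitly extended to $\mathbb R$.

The space $V$ is dense in $L^2$. Indeed, for compact $C$ the functions $(1-n\,\mathsf d(\cdot,C))^+$ lie in $V$ for large $n$ and tend to $\mathbf 1_C$ in $L^2$.

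**The heat flow.** It follows that $\int\Gamma(\cdot,\cdot)$ is a Dirichlet form. Its generator is $\Delta$, characterised by $\int w\Delta v=-\int\Gamma(v,w)$ for all $w\in V$, and $h_t=e^{t\Delta}$. Thus $h_t$ is self-adjoint, preserves positivity, and contracts the $L^1$ and $L^\infty$ norms [5, Chapter I].

By the spectral theorem, $(h_t)$ is a strongly continuous contraction semigroup on both $L^2$ and $V$, and it commutes with $\Delta$. For $t>0$, the operator $h_t:L^2\to V$ is bounded and injective.

**Laplacians of products and compositions.** Let
$$
\mathcal T=\{v\in D(\Delta):\ v,\ \Gamma(v),\ \Delta v\in L^\infty\}.
$$
If $v,w\in\mathcal T$ and $\eta$ is smooth with $\eta(0)=0$, then $vw,\eta(v)\in\mathcal T$ and
$$
\Delta(vw)=v\Delta w+w\Delta v+2\Gamma(v,w),\qquad
\Delta\eta(v)=\eta'(v)\Delta v+\eta''(v)\Gamma(v).\tag{2}
$$
To check this, note that the right-hand sides lie in $L^2\cap L^\infty$, and test against the dense subspace $V_\infty\subset V$ using the first-order rules.

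**Mollification in time.** Let $\mathcal U=\{f\in L^2:0\le f\le1\}$, a set preserved by $h_t$. For $f\in\mathcal U$ and a probability density $\kappa\in C_c^\infty(0,\infty)$, put $f^\kappa=\int_0^\infty\kappa(\tau)h_\tau f\,d\tau\in\mathcal U$. Then $f^\kappa\to f$ in $L^2$ as the support of $\kappa$ shrinks to $0$. Moreover,
$$
h_sf^\kappa=\int_0^\infty\kappa(\tau-s)\,h_\tau f\,d\tau ,
$$
and $h_\tau f$ is bounded in $V_\infty$ for $\tau$ away from $0$. Differentiating the kernel therefore shows that
$$
s\mapsto h_sf^\kappa\ \text{ belongs to }C^1([0,\infty);V_\infty),\text{ with derivative }\Delta h_sf^\kappa.\tag{3}
$$

## 3. Two applications of the Bochner inequality

We first rewrite (BE) so that it no longer requires $\Delta v\in V$; compare [2, §10.1]. For $\varphi\in\mathcal T$ and $v\in D(\Delta)$, define
$$
\operatorname{div}(\varphi\nabla v):=\Gamma(\varphi,v)+\varphi\Delta v\in L^2 .
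$$
Testing $\Delta v$ against $\varphi w$ gives
$$
\int\varphi\,\Gamma(v,w)=-\int w\operatorname{div}(\varphi\nabla v)\qquad(w\in V_\infty).\tag{4}
$$

**Lemma.** *If $v,\varphi\in\mathcal T$ and $\varphi\ge0$, then*
$$
\int\Big(\tfrac12\Gamma(v)\Delta\varphi+\Delta v\,\operatorname{div}(\varphi\nabla v)\Big)\ \ge\ K\int\varphi\,\Gamma(v).\tag{5}
$$

*Proof.* Let $v_\tau=h_\tau v$ with $\tau>0$. Then $\Delta v_\tau=h_\tau\Delta v\in V_\infty$, so (BE) and (4) give (5) for $v_\tau$. As $\tau\downarrow0$, we have $v_\tau\to v$ in $V$ and $\Delta v_\tau\to\Delta v$ in $L^2$. Hence $\Gamma(v_\tau)\to\Gamma(v)$ in $L^1$. Since $\varphi$ and $\Gamma(\varphi)$ are bounded, also $\operatorname{div}(\varphi\nabla v_\tau)\to\operatorname{div}(\varphi\nabla v)$ in $L^2$. So (5) passes to the limit. ∎

The two cases of the next proposition are the reverse Poincaré and reverse logarithmic Sobolev inequalities. The first supplies all the regularity needed for the second.

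**Proposition.** *Let $\theta:[0,1]\to\mathbb R$ be either*
$$
\text{(a)}\ \ \theta(z)=\tfrac12z^2,\qquad\text{or}\qquad
\text{(b)}\ \ \theta(z)=(z+\delta)\log(z+\delta)-\delta\log\delta,\quad\delta>0.
$$
*Then, for all $f\in\mathcal U$ and $t>0$,*
$$
I_K(t)\,\theta''(h_tf)\,\Gamma(h_tf)\le h_t(\theta(f))-\theta(h_tf)\qquad\text{a.e.}\tag{6}
$$

*Proof.* **Reduction.** Since $\mathfrak m$ is $\sigma$-finite, it suffices to prove (6) after multiplying by an arbitrary $g\in\mathcal U$ and integrating.

Both resulting integrals are continuous in $(f,g)\in\mathcal U\times\mathcal U$ for the $L^2$ topology. On the right, this holds because $\theta$ is Lipschitz and $\theta(0)=0$. On the left, $\Gamma(h_tf)$ converges in $L^1$, while $g\,\theta''(h_tf)$ stays bounded and converges a.e. along subsequences. We may therefore assume that $f$ and $g$ have been mollified in time.

For $s\in[0,t]$ put
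$$
u=h_sf,\qquad a=h_{t-s}g,\qquad E(s)=\int a\,\theta(u),\qquad J(s)=\int a\,\theta''(u)\Gamma(u).
$$
By (3), $u$ and $a$ are $C^1$ curves in $V_\infty$, with $\dot u=\Delta u$ and $\dot a=-\Delta a$. Consequently $\theta(u)$ is $C^1$ in $L^2$, $a\theta''(u)$ is $C^1$ in $L^\infty$, and $\Gamma(u)$ is $C^1$ in $L^1$. So $E$ and $J$ are $C^1$ on $[0,t]$ and can be differentiated under the integral sign. In particular,
$$
E'=\int\big(a\theta'(u)\Delta u-\theta(u)\Delta a\big)
=\int\big(\Gamma(\theta(u),a)-\Gamma(a\theta'(u),u)\big)=-J.
$$
It is enough to prove
$$
J'\le-2KJ\qquad\text{on }(0,t).\tag{7}
$$
Indeed, (7) gives $J(s)\ge e^{2K(t-s)}J(t)$, and hence
$$
I_K(t)J(t)\le\int_0^tJ(s)\,ds=E(0)-E(t).
$$
Since $h_t$ is self-adjoint, this is (6) integrated against $g$.

**Case (a).** Here
$$
J'=\int\big(2a\,\Gamma(u,\Delta u)-\Gamma(u)\Delta a\big),
$$
so (7) is exactly (BE) for the pair $(u,a)$. This proves (6) in case (a). In particular,
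$$
\Gamma(h_\tau F)\le\frac1{2I_K(\tau)}\qquad\text{for all }F\in\mathcal U,\ \tau>0.\tag{8}
$$

**Case (b).** Let $0<s<t$. By (3) and (8), $u,a\in\mathcal T$. Put
$$
U=u+\delta,\qquad v=\log(U/\delta),\qquad\varphi=aU,\qquad b=\operatorname{div}(\varphi\nabla v).
$$
Then $v,\varphi\in\mathcal T$, $\varphi\ge0$, and $J=\int\varphi\,\Gamma(v)$. The first-order rules and (2) give
$$
\Delta v=\frac{\Delta u}{U}-\Gamma(v),\qquad
b=a\Delta u+\Gamma(a,u),\qquad
\Delta\varphi=a\Delta u+U\Delta a+2\Gamma(a,u).
$$
Since $\dot v=\Delta u/U$ and $\dot\varphi=a\Delta u-U\Delta a$, it follows that
$$
\dot v=\Delta v+\Gamma(v),\qquad\dot\varphi=2b-\Delta\varphi.\tag{9}
$$
Note that $\dot v=\Delta u/U$ belongs to $V_\infty$ by (3). We do not need this for $\Delta v$ and $\Gamma(v)$ separately. Differentiating $\Gamma(v)=U^{-2}\Gamma(u)$ in $L^1$ gives
$$
\partial_s\Gamma(v)=2U^{-2}\Gamma(u,\Delta u)-2U^{-3}\Gamma(u)\Delta u=2\Gamma(v,\dot v).
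$$
Now use (4) with $w=\dot v$, then (9), and finally (5):
$$
\begin{aligned}
J'&=\int\big(\dot\varphi\,\Gamma(v)+2\varphi\,\Gamma(v,\dot v)\big)
=\int\big(\dot\varphi\,\Gamma(v)-2b\,\dot v\big)\\
&=\int\Big((2b-\Delta\varphi)\Gamma(v)-2b\big(\Delta v+\Gamma(v)\big)\Big)\\
&=-\int\big(\Gamma(v)\Delta\varphi+2b\,\Delta v\big)\ \le\ -2KJ .
\end{aligned}
$$
This is (7). ∎

## 4. Proof of the Theorem

The function $f$ belongs to $\mathcal U$. By (8) and (SL), $h_tf$ has a continuous representative $u$. Since $\mathfrak m$ has full support, $0\le u\le\frac12$ everywhere.

Fix $0<\delta<\frac12$ and take $\theta$ as in (b). Because $f+\delta<1$, the function $\theta(f)$ is at most the positive constant $-\delta\log\delta$. Positivity and $L^\infty$ contractivity give
$$
h_t(\theta(f))\le h_t(\theta(f)^+)\le-\delta\log\delta.
$$
So (6) yields Hamilton's estimate
$$
I_K(t)\,\Gamma(u)\le-(u+\delta)^2\log(u+\delta)\qquad\text{a.e.}
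$$
By the chain rule, the continuous function $w=\sqrt{-\log(u+\delta)}-\sqrt{-\log\delta}$ lies in $V$ and satisfies $\Gamma(w)\le1/(4I_K(t))$. By (SL) and full support, for all $x,y\in X$,
$$
\sqrt{-\log(u(y)+\delta)}\le\sqrt{-\log(u(x)+\delta)}+\frac{\mathsf d(x,y)}{2\sqrt{I_K(t)}}.\tag{10}
$$

Since $h_t$ is injective and $f\neq0$, there is a point $x$ with $u(x)>0$. For this $x$, the right-hand side of (10) stays bounded as $\delta\downarrow0$. Hence $u(y)>0$ for every $y$, and (10) holds with $\delta=0$ for all $x,y$.

Take $x=x_0$, square, and use $(\alpha+\beta)^2\le2\alpha^2+2\beta^2$. This gives
$$
u(y)\ge u(x_0)^2\exp\Big(-\frac{r^2}{2I_K(t)}\Big)\qquad\text{for }y\in B_r(x_0).
$$
Integrating over $B_r(x_0)$ and using $\int u\le\|f\|_{L^1}$ proves (1).

Finally, choose $r_0>0$ with $\mathfrak m(\overline B_{r_0}(x_0))<\infty$. The function $f=\frac12(1-\mathsf d(\cdot,x_0)/r_0)^+$ is integrable, and it is nonzero by full support. For this $f$, inequality (1) shows that $\mathfrak m$ is finite on bounded sets and has Gaussian growth. Thus $(X,\mathsf d,\mathfrak m)$ is an $\mathsf{RCD}(K,\infty)$ space. ∎

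**Remark.** Section 3 uses no topology on $X$. The Proposition therefore holds for every strongly local symmetric Dirichlet form on a $\sigma$-finite measure space that admits a carré du champ and satisfies (BE). Neither quasi-regularity nor conservativeness has to be assumed. The metric enters the proof of (1) only through (SL) and full support.
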